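\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,titlesec}
\usepackage[letterpaper]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\titleformat*{\section}{\large\bfseries\centering}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection\quad}{0pt}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{ultra}{Ultrafilter Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Lg}{\mathcal{L}}
\newcommand{\LS}{\mathcal{L}^{\ast}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\val}{\mathbf{v}}
\newcommand{\cross}{\Rightarrow^{\star}}
\newcommand{\gotopf}[1]{\noindent\hyperref[#1]{Go to Proof.}}
\renewcommand{\emptyset}{\varnothing}

\title{What Can You Tell Me?\\
\large A Short Proof that Consistent Translations Have a Joint State-Space}
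\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerdjikova, Piermont and Quiggin showed that a translation between the
languages of two agents with different awareness satisfies three consistency
axioms exactly when it comes from an implication relation across the languages,
and exactly when it approximates events in a joint state-space. We give a short,
self-contained proof. A state is formed in a single pass: one agent fixes a
truth assignment and reports what it guarantees in the other language, and the
other agent completes the report arbitrarily. One inequality shows that no
revision is ever needed. The only outside fact used is the ultrafilter lemma
for a single Boolean algebra, and the languages need not be complete.
\end{abstract}

\section{Introduction}

Decision theory in the tradition of \citet{savage} starts from a state-space.
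For a single agent who starts from a language instead, the theorem of
\citet{stone} supplies one. With two agents, each of whom may overlook
distinctions or possibilities that the other recognizes, it is less clear that
one state-space can serve both.

\citet{gpq}, henceforth GPQ, settle this question in terms of translation. Each
statement has an inner and an outer translation, which bracket its meaning in
the other language. Their main theorem says that three axioms on these operators
are necessary and sufficient for them to be the lower and upper approximations
of events in a joint state-space. The purpose of this paper is to prove that
theorem more simply.

The argument can be seen in an example. Two agents discuss how many minutes late
a train will be. Agent 1 distinguishes the cells $[0,10)$, $[10,20)$ and
$[20,40)$, and has never thought of an early arrival. Agent 2 distinguishes
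$[-15,0)$, $[0,15)$ and $[15,30)$, and has never thought of a longer delay.
Suppose that we cannot see the time line and know only how statements are
translated.

Let one agent pick a cell and report everything that it guarantees in the other's
language. From $[10,20)$, agent 1 can guarantee $[0,30)$. Agent 2 can complete
this report in two ways, as $[0,15)$ or as $[15,30)$, and we record one state for
each. From $[20,40)$, agent 1 can guarantee none of agent 2's statements, not
even her tautology, and we record a state in which none of them is true. Letting
each agent report from each cell produces the six states of
Figure~\ref{fig:train}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.22cm,y=0.8cm]
\node at (-19,2.9) {$\Lg_1$};
\node at (-19,1.7) {$\Lg_2$};
\node at (-19,0.5) {$\Omega$};
\foreach \lo/\hi in {0/10,10/20,20/40}
  {\draw[thick] (\lo,2.4) rectangle node {$[\lo,\hi)$} (\hi,3.4);}
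\foreach \lo/\hi in {-15/0,0/15,15/30}
  {\draw[thick] (\lo,1.2) rectangle node {$[\lo,\hi)$} (\hi,2.2);}
\foreach \lo/\hi/\idx in {-15/0/1,0/10/2,10/15/3,15/20/4,20/30/5,30/40/6}
  {\draw[thick,fill=black!7] (\lo,0) rectangle node {$\omega_{\idx}$} (\hi,1);}
\end{tikzpicture}
\caption{The agents' cells and the six states. The states $\omega_1$ and
$\omega_6$ come from empty reports. The state $\omega_5$ arises only when
agent 2 reports.}
\label{fig:train}
\end{figure}

\subsection{Outline}

The general proof is this procedure with ultrafilters in place of cells. The one
danger is that the listener, in completing the report, accepts a statement that
implies something the speaker has rejected. Lemma~\ref{lem:key} rules this out
with a single inequality: a non-empty report already contains the negation of
every such statement.

This is what shortens the proof. GPQ define states to be closed under implication
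across languages, and must then show that there are enough of them. They
introduce partial objects called pre-states, prove three extension lemmas, and
run two maximality arguments that keep track of both languages. They pass between
translations and states through two further characterization results. Here the
states are written down directly from the translation, so that there are plainly
enough of them, and closure is the inequality just mentioned. The pre-states,
the three extension lemmas and both maximality arguments are not needed. What
remains is one cycle of three implications, in which the ordinary ultrafilter
lemma is applied to one language at a time.

\[
\blacklozenge\ \blacklozenge\ \blacklozenge
\]

Sections~\ref{sec:prelim} and~\ref{sec:translation} recall the framework of GPQ.
Section~\ref{sec:joint} states the theorem and describes the state-space.
Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:conclusion}
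concludes. The proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Languages}

As in GPQ, logically equivalent statements are identified, so that a
\emph{language} is a Boolean algebra. We fix two disjoint languages $\Lg_1$ and
$\Lg_2$. Implication within a language is written $\le$, and $f_i$ and $t_i$ are
the contradiction and the tautology of $\Lg_i$. A language is \emph{complete} if
all of its subsets have joins and meets. The lattice
$\LS_i=\Lg_i\cup\{\ast_i\}$ has an extra element $\ast_i>t_i$, which serves as
the value of an undefined translation. Throughout, $\{i,j\}=\{1,2\}$, and every
definition and condition applies to both choices of $i$.

\subsection{Ultrafilters}

A \emph{filter} is a non-empty subset of a language that is closed upwards and
closed under $\land$. An \emph{ultrafilter} is a filter that contains exactly one
of $\lambda$ and $\neg\lambda$ for each $\lambda$. It is thus the set of
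statements made true by a truth assignment. We use one classical
fact.\footnote{Here is the usual proof. No $\varphi\in F$ has
$\varphi\land\neg\eta=f$, so $F\cup\{\neg\eta\}$ generates a filter omitting $f$.
By Zorn's lemma, it lies in a maximal such filter $U$. If $\lambda\notin U$,
maximality gives $\varphi\in U$ with $\varphi\land\lambda=f$, so
$\neg\lambda\in U$.}

\begin{ultra}
If $F$ is a filter of a Boolean algebra and $\eta\notin F$, then some ultrafilter
contains $F$ and omits $\eta$. In particular, if $\lambda\not\le\lambda'$, then
some ultrafilter contains $\lambda$ and omits $\lambda'$.
\end{ultra}

\section{Translation and Implication}
\label{sec:translation}

\subsection{Translation Between Languages}

A \emph{translation} $\T$ consists of an inner operator
$\T^-_{i\to j}:\LS_i\to\LS_j$ and an outer operator
$\T^+_{i\to j}:\LS_i\to\LS_j$ in each direction. Since the argument determines
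the direction, we abbreviate
\[
\lambda^-=\T^-_{i\to j}(\lambda),\qquad
\lambda^+=\T^+_{i\to j}(\lambda)\qquad(\lambda\in\LS_i).
\]
Say that $\T$ \emph{preserves $\ast$} if $\ast_i^-=\ast_i^+=\ast_j$. It is
\emph{consistent} if it satisfies the following axioms.

\begin{description}
\item[C1] \textsc{Galois.} For $\lambda\in\LS_i$ and $\eta\in\LS_j$:
$\eta\le\lambda^-$ if and only if $\eta^+\le\lambda$.
\item[C2] \textsc{Approximation.} For $\lambda\in\LS_i$:
$\lambda^-\le\lambda^+$.
\item[C3] \textsc{Restricted Duality.} For $\lambda\in\Lg_i$ with
$\lambda^+\ne\ast_j$: $(\neg\lambda)^-=\neg(\lambda^+)\land t_i^-$.
\end{description}

\subsection{Cross Language Implication}

The second set of axioms concerns a binary relation $\cross$ on
$\LS_1\cup\LS_2$.

\begin{description}
\item[I1] \textsc{Extensibility.} On $\LS_i$, the relation $\cross$ agrees with
$\le$.
\item[I2] \textsc{Transitivity.} If $x\cross y$ and $y\cross z$, then
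$x\cross z$.
\item[I3] \textsc{Bound Consistency.} $f_i\cross f_j$ and $\ast_i\cross\ast_j$.
\item[I4] \textsc{Connective Consistency.} Let $\lambda\in\Lg_i$ and
$\emptyset\ne H\subseteq\Lg_j$. If $\lambda\cross\eta$ for all $\eta\in H$ and
$\bigwedge H$ exists, then $\lambda\cross\bigwedge H$. If $\eta\cross\lambda$ for
all $\eta\in H$ and $\bigvee H$ exists, then
$\bigvee H\cross\lambda$.\footnote{With $\bigvee\emptyset=f_j$ and GPQ's
convention $\bigwedge\emptyset=\ast_j$, the case $H=\emptyset$ follows from
I1--I3. The case in which $\lambda$ and $H$ belong to the same language follows
from I1.}
\item[I5] \textsc{Negation Consistency.} For $\lambda\in\Lg_i$ and
$\eta\in\Lg_j$: if $\lambda\cross t_j$ and $\eta\cross\neg\lambda$, then
$\lambda\cross\neg\eta$.
\end{description}

\section{Joint State-Spaces}
\label{sec:joint}

\subsection{Existence of a Joint State-Space}

A joint state-space interprets both languages faithfully by events in one set.
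Neither agent's tautology has to cover that set.

\begin{definition}
A \textbf{joint state-space} $\langle\Omega,\val\rangle$ is a set $\Omega$ with a
map $\val:\Lg_1\cup\Lg_2\to2^\Omega$ that is injective on each language and
satisfies, for $\lambda,\lambda'\in\Lg_i$,
\begin{equation}
\label{eq:hom}
\val(\lambda\land\lambda')=\val(\lambda)\cap\val(\lambda'),\qquad
\val(\neg\lambda\land\lambda')=\val(\lambda')\setminus\val(\lambda).
\end{equation}
\end{definition}

Write $\Sigma_i=\val(\Lg_i)$, and set $\val(\ast_1)=\val(\ast_2)=\ast$, a symbol
distinct from every event. The next result is Theorem~4 of GPQ, without their
assumption that the languages are complete.

\begin{theorem}
\label{thm:main}
For a translation $\T$ between any two languages, the following are equivalent:
\begin{enumerate}
\item $\T$ satisfies \textup{C1--C3}.
\item $\T$ preserves $\ast$, and there is a relation $\cross$ satisfying
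\textup{I1--I5} such that, for all $\lambda\in\Lg_i$,
\begin{equation}
\label{eq:imp}
\lambda^-=\bigvee\{\eta\in\Lg_j\mid\eta\cross\lambda\},\qquad
\lambda^+=\bigwedge\{\eta\in\Lg_j\mid\lambda\cross\eta\},
\end{equation}
where $\bigwedge\emptyset=\ast_j$.
\item $\T$ preserves $\ast$, and there is a joint state-space such that, for all
$\lambda\in\Lg_i$,
\begin{equation}
\label{eq:approx}
\begin{aligned}
\val(\lambda^-)&=\bigcup\{E\in\Sigma_j\mid E\subseteq\val(\lambda)\},\\
\val(\lambda^+)&=\bigcap\{E\in\Sigma_j\mid\val(\lambda)\subseteq E\},
\end{aligned}
\end{equation}
where $\bigcap\emptyset=\ast$.
\end{enumerate}
The relation in condition 2 is unique.

\gotopf{pf:main}
\end{theorem}

The statement makes three conventions of GPQ explicit. First, the restriction
$\val_i$ of $\val$ to $\Lg_i$ is injective, as their use of $\val_i^{-1}$
requires. Condition~3 is then their condition that
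$\val_j\circ\T\circ\val_i^{-1}$ be the $\langle\Sigma_1,\Sigma_2\rangle$
approximation, written out. Second, preservation of $\ast$ is part of their
definition of a semantic translation. It must be understood in condition~2 as
well, because \eqref{eq:imp} says nothing about the translations of $\ast_i$.
Third, they speak of the relation defined by \eqref{eq:imp}, which the uniqueness
claim justifies. If a language is not complete, \eqref{eq:imp} includes the
assertion that the join and the meet exist.

\subsection{The Construction}

The state-space that we use for a consistent translation is the following.

\begin{definition}
\label{def:state}
The \textbf{report} of an ultrafilter $U$ of $\Lg_i$ is
\[
R(U)=\{\eta\in\Lg_j\mid\eta^-\in U\}.
\]
A \textbf{state} is a set $U\cup V$, where $U$ is an ultrafilter of either
language, say $\Lg_i$, and
\begin{itemize}
\item if $R(U)=\emptyset$, then $V=\emptyset$;
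\item if $R(U)\ne\emptyset$, then $V$ is an ultrafilter of $\Lg_j$ containing
$R(U)$.
\end{itemize}
\end{definition}

The event described by a statement will be the set of states that contain it.
Although Theorem~\ref{thm:main} does not depend on this, in the finite case none
of these states can be spared.

\begin{proposition}
\label{prop:finite}
Let the languages be finite, and let $\T$ be consistent. In any joint state-space
satisfying \eqref{eq:approx}, each state of Definition~\ref{def:state} is the set
of statements true at some point. Hence the construction gives a joint
state-space of the least possible size for $\T$.

\gotopf{pf:finite}
\end{proposition}

\section{Literature}
\label{sec:lit}

The framework, the axioms and the theorem are due to \citet{gpq}, and theirs is
the only earlier proof that we know. The idea that a state should meet each
language in an ultrafilter or not at all is also theirs. Up to the elements
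$\ast_i$, our states are among their states, though they may have more: in the
example, their definition also admits a state that pairs $[20,40)$ with
$[-15,0)$. Lemma~\ref{lem:galois} collects standard properties of Galois
connections that they record too, and our step from condition~2 to condition~1
condenses a verification in their Theorem~2. We prove both in full.

The tools come from modal logic. If the inner translation is read as a necessity
operator, then $R(U)\subseteq V$ is the canonical accessibility relation, which
goes back to \citet{jt}. Completing a report so as to omit a given statement is
the argument of the existence lemma for canonical models. Lemma~\ref{lem:key}
adapts the proof that the canonical relations for past and future in tense logic
are converse to one another. Both arguments can be found in
\citet[Chapter~4]{brv}. \citet{djk} use the canonical relation to represent a
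Galois connection on a distributive lattice by rough-set approximations.

For two different Boolean algebras, \citet{halmos} represents meet-preserving
maps by relations between ultrafilters. This duality was extended by
\citet{celani}, \citet{kmj} and \citet{abc}. Section~2 of the last paper is the
closest to our argument. It chooses two ultrafilters in succession, as we do, and
observes that contraposition of an implication-like relation between the algebras
corresponds to taking the converse of the relation between ultrafilters. When
each agent's tautology implies the other's, our states are exactly the related
pairs of that theory.

That theory requires the top elements to be related, and restricted awareness is
precisely the failure of this requirement. The conditions $R(U)\subseteq V$ and
$R(V)\subseteq U$ are then no longer equivalent. In the example, the ultrafilters
$U$ and $V$ generated by $[20,40)$ and $[0,15)$ satisfy the first and violate the
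second. What we add is the observation that C3 makes the first imply the second
whenever $R(U)\ne\emptyset$, and that it is enough to leave every other $U$
unpaired, provided that both agents take a turn at reporting. None of the duality
theorems above is used in the proof.

\section{Concluding Comments}
\label{sec:conclusion}

The proof shows which parts of the axioms do the work. The construction uses C2
only at $f_i$ and $\ast_i$, and it uses only the inequality
$(\neg\lambda)^-\ge\neg(\lambda^+)\land t_i^-$ from C3. Since condition~3 implies
condition~1, these fragments and C1 already imply consistency.

The appeal to ultrafilters cannot be removed. If $\Lg_2$ is a copy of $\Lg_1$ and
every statement is translated by its copy, Theorem~\ref{thm:main} yields Stone's
representation theorem. The case of two agents therefore rests on the same
existence principle as the case of one.

\section{Proofs}
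\label{sec:proofs}

\subsection{Lemmas}

In both lemmas, $\T$ is consistent.

\begin{lemma}
\label{lem:galois}
For $\lambda,\lambda'\in\Lg_i$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\lambda^-)^+\le\lambda$;
\item $(\lambda\land\lambda')^-=\lambda^-\land(\lambda')^-$, and hence every
report is empty or a filter;
\item $f_i^-=f_j$, $\T$ preserves $\ast$, and $\lambda^-\ne\ast_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\eta=\lambda^-$ in C1. (ii) By C1, an element $\eta\in\LS_j$ lies below
either side exactly when $\eta^+\le\lambda\land\lambda'$. (iii) C1 turns
$f_i\le f_j^-$ into $f_i^+\le f_j$, and $\ast_j^+\le\ast_i$ into
$\ast_j\le\ast_i^-$. The first two claims now follow from C2. If
$\lambda^-=\ast_j$, then (i) would give $\ast_i\le\lambda$.
\end{proof}

\begin{lemma}
\label{lem:key}
For $x\in\Lg_1\cup\Lg_2$, every state that contains $x^-$ contains $x$.
\end{lemma}

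\begin{proof}
Let the state be $U\cup V$ as in Definition~\ref{def:state}, with
$U\subseteq\Lg_i$. For $x\in\Lg_j$, the claim is the inclusion
$R(U)\subseteq V$. So let $x\in\Lg_i$, and suppose that $\eta=x^-$ lies in $V$
but $x\notin U$. As $V$ is non-empty, so is $R(U)$, and hence $t_j^-\in U$. By
Lemma~\ref{lem:galois}(i), $\eta^+\le x$. Thus C3 applies to $\eta$ and gives
\[
(\neg\eta)^-\;=\;\neg(\eta^+)\land t_j^-\;\ge\;\neg x\land t_j^-\;\in\;U.
\]
Therefore $\neg\eta\in R(U)\subseteq V$, which contradicts $\eta\in V$.
\end{proof}

\subsection{The Representation}
\label{pf:main}

We prove the implications in the order $1\to3\to2\to1$. Unless stated otherwise,
$\lambda,\lambda'\in\Lg_i$ and $\eta\in\Lg_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
($1\to3$) By Lemma~\ref{lem:galois}, $\T$ preserves $\ast$. Let $\Omega$ be the
set of states, and let $\val(x)=\{\omega\in\Omega\mid x\in\omega\}$. Each state
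meets each language in an ultrafilter or in the empty set, so \eqref{eq:hom}
holds. For an ultrafilter $U$ of $\Lg_i$,
\begin{equation}
\label{eq:extend}
\text{if $\eta^-\notin U$, then some state $U\cup V$ omits $\eta$.}
\end{equation}
Indeed, either $R(U)$ is empty and we take $V=\emptyset$, or it is a filter
omitting $\eta$ and the Ultrafilter Lemma supplies $V$.

If $\lambda\not\le\lambda'$, choose $U$ containing $\lambda$ and omitting
$\lambda'$. Since $f_j^-=f_i\notin U$, \eqref{eq:extend} gives a state in
$\val(\lambda)\setminus\val(\lambda')$. So $\val$ is injective on each language.

If $\lambda\not\le\eta^-$, choose $U$ containing $\lambda$ and omitting $\eta^-$.
Then \eqref{eq:extend} gives a state in $\val(\lambda)\setminus\val(\eta)$. If
instead $\lambda\le\eta^-$, then
$\val(\lambda)\subseteq\val(\eta^-)\subseteq\val(\eta)$ by Lemma~\ref{lem:key}.
Together with C1, this shows that
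\[
\val(\lambda)\subseteq\val(\eta)\iff\lambda\le\eta^-\iff\lambda^+\le\eta.
\]
Thus $\val(\eta^-)$ is the largest member of $\Sigma_i$ inside $\val(\eta)$.
Likewise $\val(\lambda^+)$ is the smallest member of $\Sigma_j$ containing
$\val(\lambda)$, unless $\lambda^+=\ast_j$, in which case no member contains it.
This is \eqref{eq:approx}.

\medskip
($3\to2$) Regard $\ast$ as a fixed proper superset of $\Omega$, and let
$x\cross y$ mean $\val(x)\subseteq\val(y)$. An injective map that preserves
$\land$ is an order embedding, and $\val(f_i)=\emptyset$ by \eqref{eq:hom}, so
I1--I3 hold. Under the hypotheses of I5, $\val(\lambda)$ lies in $\val(t_j)$ and
is disjoint from $\val(\eta)$, so it lies in $\val(\neg\eta)$, as required.

By \eqref{eq:approx}, $\lambda^-$ is the greatest $\eta$ with
$\eta\cross\lambda$, and $\lambda^+$ is the least $\eta$ with
$\lambda\cross\eta$, or is $\ast_j$ if there is none. This gives \eqref{eq:imp}.
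It also gives I4, whose two hypotheses yield
$\lambda\cross\lambda^+\le\bigwedge H$ and $\bigvee H\le\lambda^-\cross\lambda$,
respectively.

\medskip
($2\to1$) We use I1 and I2 without mention. Since $f_j\cross f_i\cross\lambda$,
the first set in \eqref{eq:imp} is non-empty, and I4 gives
$\lambda^-\cross\lambda$. Similarly $\lambda\cross\lambda^+$, unless the second
set is empty and $\lambda^+=\ast_j$. These facts and \eqref{eq:imp}, applied in
both directions of translation, give
\begin{equation}
\label{eq:star}
\eta\le\lambda^-\iff\eta\cross\lambda\iff\eta^+\le\lambda.
\end{equation}
This is C1 when neither argument is $\ast$. If $\lambda=\ast_i$, both sides of C1
hold, and if $\eta=\ast_j$ and $\lambda\ne\ast_i$, both fail. C2 is trivial when
the outer translation is $\ast_j$, and otherwise follows from
$\lambda^-\cross\lambda\cross\lambda^+$.

For C3, let $\lambda^+\ne\ast_j$, so that $\lambda\cross t_j$. Applying I5 once
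in each direction shows that, for every $\eta$,
\[
\eta\cross\neg\lambda\iff
\bigl(\lambda\cross\neg\eta\ \text{ and }\ \eta\cross t_i\bigr).
\]
By \eqref{eq:star}, the left side says that $\eta\le(\neg\lambda)^-$. The right
side says that $\lambda^+\le\neg\eta$ and $\eta\le t_i^-$, that is,
$\eta\le\neg(\lambda^+)\land t_i^-$. The two sides of C3 are therefore elements
of $\Lg_j$ with the same lower bounds, and so are equal.

\medskip
Finally, $\cross$ is unique. It is determined within languages by I1 and across
them by \eqref{eq:star}, while I2 and I3 make $\ast_1$ and $\ast_2$
interchangeable.
\end{proof}

\subsection{Finite Languages}
\label{pf:finite}

Every ultrafilter of a finite language is generated by an atom.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $\langle\Omega',\val'\rangle$ satisfy \eqref{eq:approx}, and let $U\cup V$ be
a state, with $U$ generated by the atom $\alpha\in\Lg_i$. By C1 and
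\eqref{eq:approx},
\[
R(U)=\{\eta\in\Lg_j\mid\alpha^+\le\eta\}
=\{\eta\in\Lg_j\mid\val'(\alpha)\subseteq\val'(\eta)\}.
\]
If $V=\emptyset$, then $t_j\notin R(U)$, and we take a point of
$\val'(\alpha)\setminus\val'(t_j)$. Otherwise $V$ is generated by an atom
$\beta$, and $R(U)$ contains $t_j$ but not $\neg\beta$. Then $\val'(\alpha)$
meets $\val'(t_j)\setminus\val'(\neg\beta)=\val'(\beta)$, and we take a common
point. In either case, the statements true at the chosen point are exactly those
in $U\cup V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abbadini, Bezhanishvili and Carai(2023)]{abc}
Abbadini, M., G. Bezhanishvili, and L. Carai (2023).
``A generalization of de Vries duality to closed relations between compact
Hausdorff spaces.'' \emph{Topology and its Applications} 337, 108641.
arXiv:2206.05711.

\bibitem[Blackburn, de Rijke and Venema(2001)]{brv}
Blackburn, P., M. de Rijke, and Y. Venema (2001).
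\emph{Modal Logic}. Cambridge University Press.

\bibitem[Celani(2018)]{celani}
Celani, S. A. (2018).
``Quasi-semi-homomorphisms and generalized proximity relations between Boolean
algebras.'' \emph{Miskolc Mathematical Notes} 19, 171--189.

\bibitem[Dzik, J\"arvinen and Kondo(2014)]{djk}
Dzik, W., J. J\"arvinen, and M. Kondo (2014).
``Representing expansions of bounded distributive lattices with Galois
connections in terms of rough sets.'' \emph{International Journal of Approximate
Reasoning} 55, 427--435. arXiv:1312.6263.

\bibitem[Guerdjikova, Piermont and Quiggin(2025)]{gpq}
Guerdjikova, A., E. Piermont, and J. Quiggin (2025).
``Do you know what I mean? A syntactic representation for differential bounded
awareness.'' arXiv:2506.16901.

\bibitem[Halmos(1956)]{halmos}
Halmos, P. R. (1956).
``Algebraic logic, I. Monadic Boolean algebras.''
\emph{Compositio Mathematica} 12, 217--249.

\bibitem[J\'onsson and Tarski(1951)]{jt}
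J\'onsson, B., and A. Tarski (1951).
``Boolean algebras with operators. Part I.''
\emph{American Journal of Mathematics} 73, 891--939.

\bibitem[Kurz, Moshier and Jung(2019)]{kmj}
Kurz, A., A. Moshier, and A. Jung (2019).
``Stone duality for relations.'' arXiv:1912.08418.

\bibitem[Savage(1954)]{savage}
Savage, L. J. (1954). \emph{The Foundations of Statistics}. Wiley.

\bibitem[Stone(1936)]{stone}
Stone, M. H. (1936).
``The theory of representations for Boolean algebras.''
\emph{Transactions of the American Mathematical Society} 40, 37--111.

\end{thebibliography}

\end{document}
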